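# Two-loop theory of the multicritical point of obliquely driven surface growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schmittmann, Pruessner and Janssen found two strongly anisotropic universality classes for conserved surface growth under an oblique beam, both at one-loop order. We carry the second, which belongs to the multicritical point, to two loops. Its fixed point obeys detailed balance, and we obtain the Wilson functions in closed form for every value of the anisotropy parameter. In $d=6-\varepsilon$ the anisotropy exponent is $\Delta=4.203\,\varepsilon+1278\,\varepsilon^2+O(\varepsilon^3)$, and all other exponents follow. The large coefficient signals a qualitative change. At two-loop order a second fixed point appears, and the two merge and leave the real axis at $d_*\simeq5.9992$. The merger occurs where all anomalous dimensions are below $0.03$. At this order the multicritical class therefore reaches no integer dimension below six.

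## 1. Introduction

When particles land obliquely on a substrate and then diffuse without desorbing, the growing surface acquires a preferred direction. Marsili et al. [1] proposed a Langevin equation for this process. Schmittmann, Pruessner and Janssen (SPJ) [2,3] showed that its behavior is organized by two surface tensions, $\tau_\parallel$ and $\tau_\perp$. They found one universality class on the line $\tau_\perp=0$, with upper critical dimension three. They found another at the multicritical point where both tensions vanish, with upper critical dimension six. There, correcting [1], they obtained the anisotropy exponent

$$\Delta=\frac{23+6\sqrt{15}}{11}\,\varepsilon+O(\varepsilon^2),\qquad \varepsilon=6-d .\tag{1}$$

Janssen and Stenull [4] later studied a variant of the first transition that obeys detailed balance, again at one loop, and left the other transitions aside. To our knowledge, (1) is the best available result for the multicritical point.

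There is a specific reason to go further. The one-loop coefficient of the Gell-Mann–Low function is the difference $6.211-6$ of two nearly equal terms. Two-loop terms can therefore compete with it while the coupling is still very weak.

We compute these terms. The result is best stated as a relation between the dimension and the exponent, which is independent of the renormalization scheme:

$$\varepsilon=0.23790\,\Delta-17.21\,\Delta^2+O(\Delta^3).\tag{2}$$

Inverting (2) gives all multicritical exponents to order $\varepsilon^2$. Its right-hand side has a maximum of only $8\times10^{-4}$, at which the stable fixed point is annihilated.

Three ideas are borrowed. Janssen and Stenull [4] used detailed balance to reduce a growth problem of this family to statics. Shpot and Diehl [5] computed anisotropic two-loop graphs from real-space scaling functions. The loss of scale invariance through a merger of fixed points is discussed in [6,7].

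Section 2 defines the model and lists the results of SPJ that we use. Section 3 derives the Wilson functions and their fixed points, and section 4 gives the exponents. The integrals are evaluated and checked in the Appendix.

## 2. The model

The height obeys

$$\gamma^{-1}\partial_th=\big[\tau_\parallel\partial_\parallel^2+\tau_\perp\nabla_\perp^2-\mu_\parallel\partial_\parallel^4-2\mu_\times\partial_\parallel^2\nabla_\perp^2-(\nabla_\perp^2)^2\big]h+(\partial_\parallel h)(\lambda_\parallel\partial_\parallel^2+\lambda_\perp\nabla_\perp^2)h+\eta ,\tag{3}$$

with white noise of strength $2\gamma^{-1}$, one parallel direction and $d-1$ transverse directions. Linear stability requires $w\equiv\mu_\times/\sqrt{\mu_\parallel}>-1$.

We use three results of [2] on the multicritical point.

(a) The subspace $\lambda_\perp=0$ is invariant under renormalization. In it, $h$, $\gamma$ and $\tau_\perp$ are not renormalized. The parameters $\mu_\parallel$ and $\mu_\times$ acquire factors $Z_\mu$ and $Z_\times$. Tilt invariance gives $\tau_\parallel$ and $\lambda_\parallel$ a common factor $Z_\tau$. An admixture of $\tau_\perp$ to $\tau_\parallel$ does not affect the exponents.

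(b) Let $\zeta_\circ=\kappa\partial_\kappa\ln Z_\circ$, where $\kappa$ is the renormalization scale. To all orders, a nontrivial fixed point in this subspace has

$$\Delta=\zeta_\mu^*/4,\qquad z=4,\qquad \nu_\perp=\tfrac12,\qquad \nu_\parallel=2/(d-2+3\Delta).\tag{4}$$

It is stable against $\lambda_\perp$ if $\Delta>\varepsilon/3$.

(c) At one loop, the only real stable fixed point of (3) lies in this subspace, at $w=w_0\equiv2\sqrt{3/5}-1$.

To find the corrections to (1), we may therefore set $\lambda_\perp=0$. We write $\lambda=\lambda_\parallel$.

## 3. Renormalization group analysis

### 3.1. The static functional

For $\lambda_\perp=0$, equation (3) reads $\gamma^{-1}\partial_th=-\delta\mathcal H/\delta h+\eta$. In terms of the slope $\phi=\partial_\parallel h$,

$$\mathcal H=\int d^dr\Big[\tfrac12\phi\,G^{-1}\phi+\tfrac\lambda6\phi^3\Big],\qquad 
G^{-1}=\mu_\parallel p_\parallel^2+2\mu_\times k^2+\tau_\parallel+\frac{k^4+\tau_\perp k^2}{p_\parallel^2},\tag{5}$$

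where $k=|\mathbf p_\perp|$. Since $\mathcal H$ is unbounded below, it is understood perturbatively, as is (3).

The fluctuation–dissipation theorem identifies the zero-frequency dynamic vertex function with $\gamma q_\parallel^2\Gamma_2(\mathbf q)$, where $\Gamma_2$ is the static vertex function of $\phi$. All three $Z$-factors thus follow from $\Gamma_2$.

We use minimal subtraction with the coupling

$$\rho=K_d\,\mu_\parallel^{-7/4}\lambda^2\kappa^{-\varepsilon},\qquad K_d=S_{d-1}/(2\pi)^{d-1},$$

where $S_{d-1}$ is the area of the transverse unit sphere. A factor $\Gamma(1-\varepsilon)$ per loop is also absorbed in $\rho$. This removes Euler's constant and leaves the Wilson functions unchanged. Then

$$\beta_\rho=\rho\big(-\varepsilon+\tfrac74\zeta_\mu-2\zeta_\tau\big),\qquad \beta_w=w\big(\tfrac12\zeta_\mu-\zeta_\times\big).\tag{6}$$

### 3.2. Elements of perturbation theory

Rescale parallel lengths so that $\mu_\parallel=1$. At criticality,

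$$G=k^{-2}g(\xi),\qquad \xi=p_\parallel/k,\qquad g=\xi^2/Q(\xi),\qquad Q(\xi)=\xi^4+2w\xi^2+1 .$$

With $\Pi(p)=\int_{p'}G_{p'}G_{p-p'}$, the two-loop vertex function is

$$\Gamma_2(q)=G_q^{-1}-\frac{\lambda^2}2\Pi(q)-\frac{\lambda^4}2\int_{p,p'}G_pG_{p+q}G_{p'}G_{p'+q}G_{p-p'}-\frac{\lambda^4}2\int_pG_p^2\,\Pi(p)\,G_{p+q}.$$

After differentiation with respect to $\tau_\parallel$ or $q$, every two-loop term has the form

$$(F|m,n)=\int_{p,p'}F(p)\,G_{p'}^m\,G_{p-p'}^n .$$

In particular,

$$\frac{\partial\Gamma_2(0)}{\partial\tau_\parallel}=1+\lambda^2\!\int G^3+\lambda^4\Big[3(G^3|2,1)+\tfrac12(G^2|2,2)+\tfrac32(G^4|1,1)\Big].\tag{7}$$

For the momentum dependence, let $\partial^2$ stand for $\partial^2/\partial p_\parallel^2$ in the coefficient of $q_\parallel^2$, and for $\nabla_k^2/(d-1)$ in that of $q_\perp^2$. We route $q$ symmetrically through the first two graphs. The loop contribution to either coefficient is then

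$$-\frac{\lambda^2}2\int F_1-\lambda^4\Big[(F_1|2,1)+\tfrac14(F_2|1,1)\Big],\tag{8}$$

where

$$\begin{aligned}F_1&=\tfrac14\big[G\partial^2G-(\partial G)^2\big]=\tfrac1{24}\partial^2G^2-\tfrac16G^3\partial^2G^{-1},\\ F_2&=G^2\partial^2G=\tfrac16\partial^2G^3-\tfrac12G^4\partial^2G^{-1}.\end{aligned}\tag{9}$$

In the parallel and transverse cases respectively,

$$\partial^2G^{-1}=2+6\xi^{-4},\qquad \partial^2G^{-1}=4w+4\big(\tfrac75+\tfrac2{25}\varepsilon+\dots\big)\xi^{-2}.\tag{10}$$

We extract the poles in real space, $\mathbf r=(x,\mathbf y)$. The transform of $G^m$ is $K_d|x|^{2m-d}\mathcal G_m(y/|x|)$ for $m=1,2$. Define

$$\langle f\rangle=\int_{-\infty}^\infty\frac{d\xi}{2\pi}f(\xi),\qquad [F]=2K_d\!\int d^{d-1}y\,F\;\xrightarrow{\,d=6\,}\;\frac4{9\pi}\int_0^\infty dy\,y^4F .$$

An overbar will denote the average over directions of $\mathbf y$, and $y_1$ is one component of $\mathbf y$.

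Integrating the one-loop subgraphs over $|x|<1$ produces $1/\varepsilon$ times

$$[\mathcal G_1\mathcal G_2]=B_\tau+\varepsilon B_\tau',\qquad[\mathcal G_1^2]=B_\parallel+\varepsilon B_\parallel',\qquad\frac{[y^2\mathcal G_1^2]}{d-1}=B_\perp+\varepsilon B_\perp',\tag{11}$$

up to $O(\varepsilon^2)$.

**The graphs $(F|2,1)$.** Take $F=k^{-6}f(\xi)$, with an infrared cutoff on this line. At short distance its transform is $K_d$ times

$$\frac{\langle f\rangle}\varepsilon+\text{const}+|x|^\varepsilon\Big(-\frac{\langle f\rangle}\varepsilon+\hat f(y/|x|)\Big),\qquad \hat f(y)=-\big\langle f\,\overline{\ln|\xi+y_1|}\big\rangle .$$

The first two terms are its value at the origin. They multiply the subgraph together with its counterterm, that is, $(B_\tau+\varepsilon B'_\tau-B_\tau)/\varepsilon$. The last term gives $\int_0^1dx\,x^{2\varepsilon-1}=1/(2\varepsilon)$. The subtracted graph therefore has the poles $K_d^2\big[-\langle f\rangle B_\tau/(2\varepsilon^2)+\mathcal S/(2\varepsilon)\big]$, with

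$$\mathcal S=\langle f\rangle B_\tau'+[\hat f\,\mathcal G_1\mathcal G_2].\tag{12}$$

**The graphs $(F|1,1)$.** Now $F=k^{-8}f(\xi)$. The value at the origin only shifts the critical point. The same argument applies to the quadratic Taylor terms, with $\langle f\rangle$ replaced by $-\frac12\langle\xi^2f\rangle x^2-\frac12\langle f\rangle y^2/(d-1)$. It gives

$$\mathcal S=\langle f\,\Phi\rangle,\qquad\Phi(\xi)=\tfrac12\Big[\mathcal G_1^2\;\overline{(\xi+y_1)^2\big(\ln|\xi+y_1|-\tfrac32\big)}\Big]-\tfrac12\big(B_\parallel'\xi^2+B_\perp'\big).\tag{13}$$

An explicit term $\varepsilon\,\delta f$ in $f$ adds $-\langle\delta f\rangle B_\tau$ to (12), or $\frac12\langle\delta f\,(B_\parallel\xi^2+B_\perp)\rangle$ to (13). The total derivatives in (9) multiply the transform of the line by $-x^2$ or $-y^2/(d-1)$. The graph $(G^2|2,2)$ has no subdivergence, and its $\mathcal S$ is $[\mathcal G_2^3]$.

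### 3.3. The Wilson functions

Write

$$w=\cos2\psi,\quad c=e^{i\psi},\quad C=\cos\psi,\quad s=\sin\psi,\quad T=\tan^2\psi=\frac{1-w}{1+w}.$$

We put $v=\rho/(512C^5)$, which is the coupling $u_\parallel^2$ of SPJ. From here on, one-loop quantities are quoted in units of $(512C^5)^{-1}$ and two-loop quantities in the square of this unit. In these units $\langle g^3\rangle=3$.

With $f_j=g^3\xi^{-2j}$ and $j=0,1,2$, eleven integrals are needed:

$$\begin{gathered}
M_3=[\mathcal G_2^3],\qquad M_\parallel=[\mathcal G_1\mathcal G_2^2],\qquad M_\perp=\tfrac15[y^2\mathcal G_1\mathcal G_2^2],\\
U_j=\langle f_j\rangle B_\tau'+[\hat f_j\mathcal G_1\mathcal G_2],\qquad V_j=\langle g^4\xi^{-2j}\Phi\rangle,\\
V_\parallel=3B_\parallel'+[\hat f_0\mathcal G_1^2],\qquad V_\perp=3B_\perp'+\tfrac15[y^2\hat f_0\mathcal G_1^2].
\end{gathered}\tag{14}$$

Each Wilson function is $-\rho\partial_\rho$ applied to the simple-pole residue of its $Z$-factor. Equations (7)–(13) give

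$$\zeta_\tau=3v+b_\tau v^2,\qquad\zeta_\mu=(3+w)v+b_\mu v^2,\qquad2w\zeta_\times=\tfrac15(7+5w)v+b_\times v^2,\tag{15}$$

$$\begin{aligned}
b_\tau&=3U_0+\tfrac12M_3+\tfrac32V_0,\\
b_\mu&=\tfrac1{24}(M_\parallel+V_\parallel)+\tfrac13U_0+U_2+\tfrac14V_0+\tfrac34V_2,\\
b_\times&=\tfrac1{24}(M_\perp+V_\perp)+\tfrac23wU_0+\tfrac{14}{15}U_1+\tfrac12wV_0+\tfrac7{10}V_1+\tfrac1{25}(3T-4).
\end{aligned}\tag{16}$$

The last term comes from the explicit $\varepsilon$ in (10). The graph $(F_1|2,1)$ contributes $-12/25$ to it, and $(F_2|1,1)$ contributes $(8+3T)/25$. The one-loop terms in (15) agree with SPJ.

The Appendix expresses all eleven integrals through $\ln(1+T)$, $\psi$ and $\mathrm{Li}_2(-T)$. Their values at two points are:

| | $w=1$ | $w=w_0$ |
|---|---|---|
| $M_3$ | $27/4$ | $6.39111$ |
| $M_\parallel$ | $-2$ | $-2.09875$ |
| $M_\perp$ | $62/3$ | $15.4529$ |
| $U_0$ | $-9/10$ | $-1.35775$ |
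| $U_1$ | $7/60$ | $-0.40178$ |
| $U_2$ | $32/15$ | $0.83332$ |
| $V_0$ | $265/56$ | $4.18009$ |
| $V_1$ | $589/840$ | $0.86956$ |
| $V_2$ | $-6949/4200$ | $-1.06892$ |
| $V_\parallel$ | $-409/5$ | $-69.3102$ |
| $V_\perp$ | $-303/25$ | $-11.3476$ |

At $w_0=0.549193$ we obtain

$$b_\tau=5.3924,\qquad b_\mu=-2.3513,\qquad b_\times=0.9304 .\tag{17}$$

### 3.4. The fixed points

From (6) and (15),

$$\beta_w=\tfrac1{10}(5w^2+10w-7)\,v+\tfrac12(wb_\mu-b_\times)\,v^2 .$$

The first term has $w_0$ as its only zero in $w>-1$, with slope $1+w_0$. At weak coupling, $\beta_w$ thus vanishes on a single attractive curve,

$$w=w_0+0.71706\,v+O(v^2).$$

On this curve, the condition $\beta_\rho=0$ and equation (4) become

$$\begin{aligned}\varepsilon&=\tfrac14(7w_0-3)\,v+\big(\tfrac74\cdot0.71706+\tfrac74b_\mu-2b_\tau\big)v^2=0.211088\,v-13.645\,v^2,\\ \Delta&=0.887298\,v-0.4086\,v^2,\end{aligned}\tag{18}$$

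up to $O(v^3)$. Eliminating $v$ gives (2).

At two-loop order, (2) has the two solutions

$$\Delta_\pm=\Delta_*\Big(1\pm\sqrt{1-\varepsilon/\varepsilon_*}\Big),\qquad\Delta_*=6.9\times10^{-3},\qquad\varepsilon_*=8.2\times10^{-4}.\tag{19}$$

The stability matrix in the $(\rho,w)$ plane has positive trace. Its determinant is $\rho\,(\partial_w\beta_w)\,d\varepsilon/d\rho$, with $d\varepsilon/d\rho$ taken along (18). Hence $\Delta_-$, the continuation of the SPJ fixed point, is stable, and $\Delta_+$ is a saddle. Both satisfy $\Delta>\varepsilon/3$, so neither is unstable against $\lambda_\perp$.

The two points merge at

$$d_*=6-\varepsilon_*\simeq5.9992 .\tag{20}$$

Below $d_*$ they are complex, and the infrared flow along the curve $\beta_w=0$ runs out of the perturbative domain. Even at $d=6$, the flow along this curve reaches the Gaussian point only for $v\lesssim0.015$.

Equation (20) comes from a truncated series, so its reliability needs comment. At the merger, $v\simeq0.008$ and $\zeta_\tau\simeq0.024$. Each two-loop term in (15) is then less than $1.5\%$ of the corresponding one-loop term. The two orders compete in (2) only because of the cancellation in $\frac14(7w_0-3)$.

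To estimate the next term, $c_3\Delta^3$, we compare with isotropic $\phi^3$ theory. With $\alpha=\lambda^2/(4\pi)^3$, its fixed-point equation is [8,9]

$$\varepsilon=-\tfrac32\alpha-\tfrac{125}{72}\alpha^2-4.69\,\alpha^3+\dots$$

Matching the one-loop vertex corrections gives $\alpha=3v\simeq3.4\Delta$. This comparison predicts $-20$ for the coefficient that we found to be $-17.2$, and it suggests $c_3\approx-180$. Either sign of this magnitude keeps $\varepsilon_*$ between $7.7\times10^{-4}$ and $9.0\times10^{-4}$. Removing the maximum would require $c_3>415$. This is an error estimate rather than a bound.

## 4. The roughness exponents

Inverting (2) on the stable branch gives

$$\Delta=\frac{23+6\sqrt{15}}{11}\,\varepsilon+1278\,\varepsilon^2+O(\varepsilon^3),\qquad\nu_\parallel^{-1}=2+5.805\,\varepsilon+1917\,\varepsilon^2+O(\varepsilon^3).\tag{21}$$

SPJ distinguish the roughness exponents $\chi_{\perp,\parallel}$ of real-space scans from the exponents $\tilde\chi_{\perp,\parallel}$ of the structure factor. Their scaling relations now yield

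$$\begin{aligned}
\chi_\perp&=\tfrac12(4-d-\Delta)=-1-1.602\,\varepsilon-639\,\varepsilon^2,\\
\chi_\parallel&=\chi_\perp/(1+\Delta)=-1+2.602\,\varepsilon+628\,\varepsilon^2,\\
\tilde\chi_\parallel&=2/(1+\Delta)-d/2=-1-7.907\,\varepsilon-2521\,\varepsilon^2,
\end{aligned}\tag{22}$$

up to $O(\varepsilon^3)$, while $\tilde\chi_\perp=(4-d)/2$ exactly.

The large second-order coefficients reflect the branch point in (19). SPJ noted that (1) extrapolates to the implausible value $\Delta\simeq17$ at $d=2$. We find that $\Delta$ reaches only about $0.007$ before the fixed point disappears.

## 5. Conclusions

We have computed the two-loop Wilson functions that govern the multicritical point of obliquely driven surface growth. They determine all its exponents to order $\varepsilon^2$. They also change the one-loop conclusion: the stable fixed point merges with a saddle at $d\simeq5.9992$. Since the associated Hamiltonian is cubic, the subsequent runaway flow suggests a discontinuous transition, although perturbation theory cannot establish this.

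The result has three limits. The expansions (2), (21) and (22) are systematic, but the merger rests on a numerically small coupling, not on an adjustable small parameter. For the absence of stable fixed points with $\lambda_\perp\ne0$ we rely on the one-loop analysis of SPJ. Finally, we have not improved the exponents of the line $\tau_\perp=0$. Of the two SPJ classes, that one remains as the only candidate for a two-dimensional surface.

## Appendix A. Scaling functions

We use

$$L_m=\sum_{j\ge0}\frac{(-T)^j}{j+m},\qquad A_m=\sum_{j\ge0}\frac{(-T)^j}{2j+2m+1},\qquad D_m=\sum_{j\ge0}\frac{(-T)^j}{(j+m)^2},$$

continued analytically to all $T>-1$. Thus $L_1=\ln(1+T)/T$, $A_0=\psi/\tan\psi$ and $D_1=-\mathrm{Li}_2(-T)/T$.

Let $\check g_m(k)=\langle g^m\cos k\xi\rangle$. In unscaled units,

$$\check g_1=\frac{\mathrm{Im}(ce^{-ck})}{4sC},\qquad g^{m+1}=\frac1{4m}\frac{\partial g^m}{\partial s^2}.\tag{A1}$$

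By Parseval's theorem, the three quantities in (11) equal $2/\Gamma(1-\varepsilon)$ times

$$\int_0^\infty\! dk\,k^{-\varepsilon}\check g_1\check g_2,\qquad\int_0^\infty\! dk\,k^{2-\varepsilon}\check g_1^2,\qquad\frac1{5-\varepsilon}\int_0^\infty\! dk\,k^{-\varepsilon}(k\check g_1'-\check g_1)^2 .$$

These are Gamma integrals. They give $B_\tau=3$, $B_\parallel=4(3+w)$, $B_\perp=\frac45(7+5w)$, and

$$\begin{aligned}
B_\tau'&=3\ln2+2A_0+A_1-(1+T)(\tfrac32L_1+L_2),\\
B_\parallel'&=B_\parallel(\ln2-\tfrac32)-4(1+T)L_1-8C^2A_0,\\
B_\perp'&=B_\perp(\ln2+\tfrac15)-\tfrac45\big[(5+T)L_1+3+7C^2-10C^2A_0\big].
\end{aligned}\tag{A2}$$

Everything else is needed only at $d=6$, where $y_1/y$ has weight $\frac34(1-y_1^2/y^2)$. The transverse transforms are generated by

$$\varphi_{-1}(b)=-\overline{\ln(b+iy_1)}=\frac43-\frac12\ln(y^2+b^2)+\frac{b^2}{2y^2}-\frac{3by^2+b^3}{2y^3}\arctan\frac yb$$

and $\varphi_{r+1}=-\partial_b\varphi_r$. Closing the $\xi$-contour gives, in unscaled units,

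$$\mathcal G_1=\frac{\mathrm{Im}\,c\varphi_3(c)}{4sC},\qquad\mathcal G_2=\frac14\partial_{s^2}\frac{\mathrm{Im}\,c\varphi_1(c)}{4sC},\qquad\hat f_j=\frac{(-1)^j}{32}\partial_{s^2}^2\frac{\mathrm{Im}\,c^{1-2j}\varphi_{-1}(c)}{4sC}.$$

To write these in real form, let $Q=Q(y)$ and introduce

$$\begin{gathered}X=\frac{4C^2y^2}Q,\qquad\omega=\frac{y^4-1}Q,\qquad N=\tfrac12\ln Q-\ln4C,\\ \Theta=\frac{\arg(y^2+c^2)}{\tan\psi},\qquad\Lambda=\frac1{2sy}\,\mathrm{artanh}\frac{2sy}{1+y^2},\qquad\tilde\Lambda=\frac{\Lambda-1}{y^2},\\ W=\tfrac14X(T-1-2TX+2\omega),\qquad R=\tfrac12C^2(1+2T-TX-\omega).\end{gathered}$$

Then

$$\mathcal G_1=\frac{3W}{2Cy^2},\qquad\mathcal G_2=\frac{3(R-\Lambda)}{32s^2C^3y^2}.\tag{A3}$$

In the units of section 3.3,

$$\hat f_j=\langle f_j\rangle\big(\tfrac43-\tfrac12\ln4C-\tfrac12N\big)+\frac{-\theta_j\Theta+(1+T)^2(p_j\Lambda+\tilde p_j\tilde\Lambda)}{2T^2},\tag{A4}$$

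with the following coefficients.

| $j$ | $\langle f_j\rangle$ | $\theta_j$ | $p_j$ | $\tilde p_j$ |
|---|---|---|---|---|
| 0 | $3$ | $3$ | $9w$ | $3$ |
| 1 | $3$ | $-3$ | $-3(1+2w^2)$ | $-3w$ |
| 2 | $3+4C^2$ | $3+4s^2$ | $9w$ | $1+2w^2$ |

## Appendix B. Integration rules

Define $\{F\}=(\pi C)^{-1}\int_0^\infty F\,dy$. Terms that are separately singular are taken as finite parts; their sums converge. The identities

$$\begin{gathered}\omega^2=(1-X)(1+TX),\qquad y^{\pm2}=C^2\big[2-(1-T)X\pm2\omega\big]/X,\\ yX'=-2X\omega,\qquad y\omega'=X(1-T+2TX),\qquad yN'=1+\omega,\qquad y\Theta'=-X\end{gathered}$$

reduce every rational factor to the monomials $X^k$ and $X^k\omega$. We also need $E\equiv(y\Lambda)'=\frac12(1-X-\omega)$, which satisfies $W=\frac12yE'$.

Symmetrize under $y\to1/y$ and substitute $y-1/y=2C\tan\chi$. Then $X=\cos^2\chi$ and $y\Lambda=\vartheta/2s$, where $\sinh^2\vartheta=TX$. Put $a_k=(2k-1)!!/(2k)!!$, with $a_0=1$ and $a_k=0$ for $k<0$. Expanding $\vartheta/(\sinh\vartheta\cosh\vartheta)$ and $\vartheta^2$ in $TX$ and integrating term by term gives

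$$\begin{aligned}
\{X^k\}&=a_{k-1},&\{X^k\omega\}&=a_{k-1}-a_k,\\
\{X^k\Lambda\}&=\tfrac12(1+T)\sigma_k,&\{X^k\omega\Lambda\}&=0,\\
\{X^ky^2\Lambda^2\}&=q_{k-1}/4s^2,&\{X^k\omega y^2\Lambda^2\}&=(q_{k-1}-q_k)/4s^2,
\end{aligned}\tag{B1}$$

where

$$\sigma_k=\sum_{j\ge0}\frac{(-T)^ja_{j+k}}{(2j+1)a_j},\qquad q_k=-\sum_{j\ge1}\frac{(-T)^ja_{j+k}}{2j^2a_j}.$$

Partial fractions in $j$ sum these series:

$$\begin{gathered}
\sigma_{-1}=\tfrac12\big[(1-T)A_0-1\big],\qquad\sigma_0=A_0,\qquad\sigma_k=\tfrac12\sum_{m=1}^ka_{m-1}a_{k-m}L_m\quad(k\ge1),\\
q_{-2}=\tfrac13T\big[(3-T)A_0-1-2L_1\big],\qquad q_{-1}=T(2A_0-L_1),\\
q_0=\tfrac12TD_1,\qquad q_1=\tfrac14T(D_1+L_1-L_2).
\end{gathered}$$

For $N$ and $\Theta$, start from $\int_0^\infty dy\,\ln(y^2+c_1^2)/(y^2+c_2^2)=(\pi/c_2)\ln(c_1+c_2)$ with $c_{1,2}\in\{c,\bar c\}$, and raise $k$ by partial integration. For $k\ge1$,

$$\begin{gathered}
\{X^kN\}=a_{k-1}\Big(A_{k-1}+\sum_{i=1}^{2k-2}\frac{(-1)^i}i\Big),\qquad\{X^k\Theta\}=a_{k-1}\big(A_0-\tfrac12L_k\big),\\
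\{(1-\omega)N\}=-TA_0,\qquad\{(1-\omega)\Theta\}=A_0+\tfrac12TL_1,\\
2k\{X^k\omega F\}=\{X^k(F+yF')\}.
\end{gathered}\tag{B2}$$

## Appendix C. The two-loop integrals

**The integrals $M$.** By (A3),

$$M_3=\frac{96C^2}{s^6}\Big\{\frac{(R-\Lambda)^3}{y^2}\Big\},\quad M_\parallel=\frac{1536}{T^2}\Big\{\frac{W(R-\Lambda)^2}{y^2}\Big\},\quad M_\perp=\frac{1536}{5T^2}\{W(R-\Lambda)^2\}.$$

Partial integration gives $\{\Lambda^3/y^2\}=\frac34\{E\Lambda^2/y^2\}$. The rules (B1) then yield

$$\begin{aligned}
\{R^3/y^2\}&=-\tfrac3{64}C^4(20+43T+25T^2),\\
\{R^2\Lambda/y^2\}&=\tfrac1{32}\big[(1-7T)L_1-15-16A_0\big],\\
\{(R-\tfrac14E)\Lambda^2/y^2\}&=\tfrac18\big[(1-T)L_1-2-4A_0\big],\\
\{WR^2/y^2\}&=\tfrac1{64}(3T-25),\\
\{WR\Lambda/y^2\}&=\tfrac1{256}\big[64(T-3)A_0+2(19-45T+T^2)L_1-2L_2+55-13T\big],\\
\{W\Lambda^2/y^2\}&=\tfrac1{32}\big[16(T-3)A_0+(29-3T-T^2)L_1+L_2+12(1-T)D_1-6+T\big],\\
\{WR^2\}&=\tfrac1{64}C^2(3T^2-5T-3),\\
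\{WR\Lambda\}&=\tfrac1{256}(1+T)(2TL_1+2L_2-13),\\
\{W\Lambda^2\}&=\tfrac1{32}(1+T)\big[(1-T)(L_1-L_2)-2D_1\big].
\end{aligned}$$

Collecting terms,

$$\begin{aligned}
M_3&=\frac9{2T^3}\big[6(1+T)^3L_1-6-15T-11T^2\big],\\
M_\parallel&=\frac{12}{T^2}\big[6(13+13T-T^2)L_1+6L_2+48(1-T)D_1-129+23T\big],\\
M_\perp&=\frac{24(1+T)}{5T^2}\big[C^4(3T^2-5T-3)+\tfrac{17}2-3TL_1-3L_2-4D_1\big].
\end{aligned}\tag{C1}$$

**The integrals $U_j$.** Here $[F\mathcal G_1\mathcal G_2]=(32/T)\{W(R-\Lambda)F\}$. For $F=N$ or $\Theta$, use $W=\frac12yE'$ to write

$$\begin{gathered}\{W(R-\Lambda)F\}=\{(WR+\tfrac12E^2)F\}+\tfrac12\{E\Lambda\,yF'\},\\ 8WR+4E^2=2(1-\omega)+(3T-6)X+(3-6T)X^2+2TX^3+5X\omega .\end{gathered}$$

The four averages required by (A4) are

$$\begin{aligned}
{}[N\mathcal G_1\mathcal G_2]&=4A_0+2A_1-3A_2+\tfrac{17}4-(1+T)(L_1-L_2),\\
[\Theta\mathcal G_1\mathcal G_2]&=3A_0-3L_1+L_2+\tfrac12L_3,\\
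[\Lambda\mathcal G_1\mathcal G_2]&=(1+T)\big[\tfrac54(L_1-L_3)-2D_2\big],\\
[\tilde\Lambda\mathcal G_1\mathcal G_2]&=\tfrac18\big[162(L_2-L_1)+10TL_1+10L_3+96(D_1+D_2)-45\big].
\end{aligned}\tag{C2}$$

Inserting (A2), (A4) and (C2) into (14) gives $U_j$.

**The integrals $V_\parallel$ and $V_\perp$.** Here $[F\mathcal G_1^2]=512C^4\{W^2F\}$. Put $P_1=1+2T+2T^2$ and $P_2=1+6T+10T^2$. Then

$$\begin{aligned}
{}[N\mathcal G_1^2]&=C^2\big[\tfrac23(T-16)-8P_1A_2\big],\\
[\Theta\mathcal G_1^2]&=C^2\big[8(2+T)A_0+\tfrac83-4T+4P_1L_3\big],\\
[\Lambda\mathcal G_1^2]&=C^2\big[\tfrac{32}3+\tfrac{19}3T-T^3-2(1-T)(1+T)^3L_3\big],\\
[\tilde\Lambda\mathcal G_1^2]&=C^4\big[2(1+T)^5L_3-\tfrac13(32+27T+17T^2+9T^3+3T^4)\big],\\
[y^2N\mathcal G_1^2]&=C^2\big[120-\tfrac{94}3T+8P_2A_2\big],\\
[y^2\Theta\mathcal G_1^2]&=C^2\big[8(6+T)A_0-\tfrac{104}3+20T-4P_2L_3\big],\\
[y^2\Lambda\mathcal G_1^2]&=\tfrac{16}3-T(1+T)+2(1+T)^3L_3 .
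\end{aligned}\tag{C3}$$

Together with (11), (14) and (A4), these give $V_\parallel$ and $V_\perp$.

**The integrals $V_j$.** The function $\Phi$ of (13) is the finite part of $\Pi$ at $k=1$. Split each propagator as

$$g=\frac1{2i\sin2\psi}\Big(\frac{c^2}{\xi^2+c^2}-\frac{\bar c^2}{\xi^2+\bar c^2}\Big)$$

and combine the denominators with a Feynman parameter. Up to an even polynomial in $\xi$, the unscaled result is

$$\frac3{128i\sin^52\psi}\int_{\bar c}^c db\,(b^{-2}-2w+b^2)(\xi^2+b^2)\ln(\xi^2+b^2)-\frac{\mathrm{Re}\,\bar c(\xi^2+c^2)\ln(\xi^2+c^2)}{64\sin^22\psi}.$$

The polynomial is fixed by the large-$\xi$ form of (13),

$$\Phi=\tfrac14(B_\parallel\xi^2+B_\perp)\ln\xi^2-\tfrac34B_\parallel\xi^2-\tfrac12(B_\parallel'\xi^2+B_\perp')+o(1).$$

With $N$, $\Theta$ and $\Lambda$ now evaluated at $\xi$, we find

$$\begin{aligned}
\Phi={}&\tfrac14(B_\parallel\xi^2+B_\perp)N+\Phi_2\xi^2+\Phi_0+\frac{C^2}{T^2}\Big[\tfrac25P_2\Theta-2P_1(\xi^2\Theta-2C^2)\Big]\\
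&+\frac{(1+T)^2}{T^2}\Big[\Omega+\frac{\xi^4}5-\frac{1-28w}{15}\xi^2-\frac{228+44w+88w^2}{75}\Big],
\end{aligned}\tag{C4}$$

where

$$\begin{gathered}\Omega=(3\xi^2-2w\xi^4-\tfrac15\xi^6)\Lambda,\qquad\Phi_2=(1+T+C^2)L_1+4C^2A_0,\\ \Phi_0=(1+\tfrac15T+C^2)L_1+\tfrac{76}{25}-4C^4-4C^2A_0 .\end{gathered}$$

Since $\langle g^4F\rangle=2(1+T)\{X^4F\}$, the remaining averages follow from Appendix B:

| $i$ | $\langle g^4\xi^{2i}\rangle$ | $\langle g^4\xi^{2i}N\rangle$ | $\langle g^4\xi^{2i}(\Theta-A_0)\rangle$ |
|---|---|---|---|
| $1$ | $\frac18(9+5T)$ | $-\frac18(5+9T)A_3+\frac1{160}-\frac{37}{96}T$ | $\frac1{16}(5+9T)L_4-\frac12$ |
| $0$ | $\frac58(1+T)$ | $(1+T)(\frac58A_3-\frac{37}{96})$ | $-\frac5{16}(1+T)L_4$ |
| $-1$ | $\frac58(1+T)$ | $-(1+T)(\frac58A_3+\frac{37}{96})$ | $\frac5{16}(1+T)L_4$ |
| $-2$ | $\frac18(9+5T)$ | $\frac18(5+9T)A_3-\frac{191}{160}-\frac{37}{96}T$ | $\frac12-\frac1{16}(5+9T)L_4$ |

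$$\begin{aligned}
\langle g^4\xi^4\rangle&=\tfrac18C^2(33+22T+5T^2),\\
\langle g^4\Omega\rangle&=\tfrac45C^2\big[(23-10T+23T^2)\sigma_3-2(1-T)(3-2T+3T^2)\sigma_4-8(1-T)\sigma_2-8\sigma_1\big],\\
\langle g^4\xi^{-2}\Omega\rangle&=\tfrac45\big[2(3+2T+3T^2)\sigma_4-3(1-T)\sigma_3-2\sigma_2\big],\\
\langle g^4\xi^{-4}\Omega\rangle&=\tfrac45(1+T)\big[7\sigma_3-6(1-T)\sigma_4\big].
\end{aligned}\tag{C5}$$

This determines $V_0$, $V_1$ and $V_2$.

**Numerical values.** At $w_0$ we have $T=\sqrt{5/3}-1=0.290994449$, and

$$L_4=0.203106452,\qquad A_3=0.116707554,\qquad D_2=0.222138329 .$$

The recursions $L_m=1/m-TL_{m+1}$, $A_m=1/(2m+1)-TA_{m+1}$ and $D_1=1-TD_2$ supply the other constants needed for the table in section 3.3.

## Appendix D. Checks

**Isotropic theory.** Equations (7)–(9) and (11)–(14) also apply to $G=1/p^2$, for which $\partial^2G^{-1}=2$. With $Y=1/(1+y^2)$, the scaling functions are $\mathcal G_1=3Y^2$ and $\mathcal G_2=\frac34Y$. In units of $\alpha^2$ one finds

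$$M_3=1,\quad U_0=\tfrac14,\quad V_0=-\tfrac7{36},\quad M_{\parallel,\perp}=\tfrac23,\quad V_{\parallel,\perp}=-\tfrac1{18}.\tag{D1}$$

Hence $\zeta_\tau=\alpha+\frac{23}{24}\alpha^2$, and both gradient terms give $\zeta=\frac16\alpha+\frac{13}{216}\alpha^2$. These reproduce the known two-loop functions of $\phi^3$ theory [8,9]. This tests the symmetry factors and the subtractions.

**The point $w=1$.** The closed forms contain apparent poles up to $T^{-3}$, and all of them cancel. At $T=0$ one has $G=p_\parallel^2/p^4$, with

$$\mathcal G_1=\tfrac32(Y^2-4Y^3),\qquad\mathcal G_2=\tfrac3{32}(Y-4Y^2+\tfrac83Y^3).$$

All eleven integrals can then be computed separately from Beta functions and their derivatives. The results, listed in the $w=1$ column of the table in section 3.3, equal the limits of the closed forms.

**The limit $w\to\infty$.** Away from $p_\parallel=0$, the propagator becomes that of $\phi^3$ theory with rescaled axes, and $\alpha=3v$. As $T\to-1$, the closed forms give

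$$M_3\to9,\qquad U_0\to\tfrac94,\qquad M_\perp/2w\to6,\qquad V_\perp/2w\to-\tfrac12 .$$

Each is nine times its value in (D1), as required.
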